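\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\End}{End}

\title[Entire curves via the Beltrami equation]
{Entire curves in surface bundles over tori via the Beltrami equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen recently proved that a positive genus surface bundle over $T^2$, with
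the symplectic form given by a compatible symplectic pair, contains an entire
curve for every tame $J$. We give a short proof. The disks come from the
Schauder fixed point theorem, as in work of Sukhov--Tumanov but with the
boundary left free, and the entire curve comes from Brody's lemma. The proof
needs no Lagrangians, moduli spaces, Gromov compactness or Ahlfors currents.
\end{abstract}

\maketitle

\section{Introduction}

An \textbf{entire curve} in an almost complex manifold $(M,J)$ is a nonconstant
$J$-holomorphic map $\C\to M$. A symplectic form $\w$ \textbf{tames} $J$ if
$\w(X,JX)>0$ for all $X\neq0$. Some symplectic forms force entire curves to
exist.

\begin{definition}
A symplectic manifold $(M,\w)$ is \textbf{non-hyperbolic} if $(M,J)$ contains
an entire curve whenever $J$ is a smooth almost complex structure tamed by
$\w$.
\end{definition}

The subject began with tori.

\begin{theorem}[Bangert \cite{Ban}]\label{thm:bangert}
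The torus $T^{2n}$ with its standard symplectic form is non-hyperbolic.
\end{theorem}

Cattalani \cite{Cat} extended this to a class of products $X\times T^2$. His
method has two substantial inputs: Gromov's theory of disks with Lagrangian
boundary \cite{Gro}, and Duval's theorem \cite{Duv} that an Ahlfors current
yields an entire curve. Fuchs--Yang \cite{FY} shortened the passage from the
first input to the second, and weakened the hypotheses on $X$. Nguyen
\cite{Ngu} carried Cattalani's method over to non-trivial bundles. Most
recently, Liu--Yang--You \cite{LYY} treated nilmanifolds with invariant forms,
by combining projective lines with a new genus-zero isoperimetric inequality.
Their criterion asks for subexponential growth of the universal cover, which
fails for surface bundles whose fibers have genus at least two.

\subsection{Main theorem}
We give a new proof of Nguyen's theorem. The terms in its statement are defined
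in Section~\ref{sec:prelim}.

\begin{theorem}[Nguyen \cite{Ngu}]\label{thm:main}
Let $\Sigma_g\to M\xrightarrow{\pi}T^2$ be a surface bundle with $g\geq1$ and
$M$ closed and connected. If $(\w_F,\w_B)$ is a symplectic pair compatible with
the bundle, then $(M,\w_F+\w_B)$ is non-hyperbolic.
\end{theorem}

The pair serves only to provide coordinates on the universal cover. Writing
$\w_0$ for the standard form on $\C^n$, we prove the following statement, which
contains Theorem~\ref{thm:bangert} as well.

\begin{theorem}\label{thm:criterion}
Let $(M,\w)$ be a closed symplectic manifold, and let $P\colon\C^n\to M$ be a
smooth covering with $P^*\w=\w_0$. Suppose that the first coordinate
$z_1\colon\C^n\to\C$ has bounded differential with respect to a Riemannian
metric lifted from $M$. Then $(M,\w)$ is non-hyperbolic.
\end{theorem}

Here is the idea. For each $R$, a fixed point argument gives a disk $u$ in
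$\C^n$ of area at most $\pi R^2$ such that $\partial u_1$ has mean value $R$.
The hypothesis on $z_1$ bounds the $L^2$ norm of $\partial u_1$ by a constant
times $R$. By Cauchy--Schwarz, a thin boundary annulus, whose width does not
depend on $R$, accounts for at most half of the mean. So the derivative of $u$
is large at a point well inside the disk, and Brody's lemma applies.

\subsection{Relation to earlier proofs}
Both inputs of \cite{Cat,FY,Ngu} are removed. Proposition~\ref{prop:disk}, which
is proved in full, replaces the existence theory for Lagrangian disks, and with
it transversality, the structure theory of non-simple disks, Gromov compactness
and the cobordism argument. The Cauchy--Schwarz estimate replaces the search for
subdisks with short boundary and Duval's theorem. From the theory of
pseudoholomorphic curves we use only interior regularity, the monotonicity lemma
and Brody's lemma.

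Several ideas are borrowed. The plan of constructing large disks and rescaling
them goes back to Bangert. The construction of disks by cutting off a Beltrami
coefficient and applying the contraction and Schauder principles is due to
Sukhov--Tumanov \cite{ST}, who used it to prove the non-squeezing theorem. They
attach their disks to a triangular cylinder by means of weighted Cauchy
transforms. Our disks are not attached to anything, so the ordinary transform
suffices, and the area bound is a form of the classical area theorem for
principal solutions of the Beltrami equation (see \cite{AIM}).
Lemma~\ref{lem:confine} combines the usual monotonicity and length--area
arguments. Trivializing by parallel transport and using the bound on $d\pi$ are
steps that also occur in \cite{Ngu}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the definitions and the classical results that
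we quote. Section~\ref{sec:disks} constructs the coordinates and the disks.
Theorems~\ref{thm:criterion} and~\ref{thm:main} are proved in
Section~\ref{sec:entire}.

\section{Preliminaries}\label{sec:prelim}

Let $\D_r=\{|\zeta|<r\}\subset\C$ and $\D=\D_1$. For $\zeta=x+iy$ we write
$\partial u=\frac12(u_x-iu_y)$ and $\dbar u=\frac12(u_x+iu_y)$. Functions on
plane domains are integrated against Lebesgue measure. The Euclidean norm on
$\C^n$ is $|\cdot|$, and $\|\cdot\|$ is the associated operator norm on the
space $\End_\R(\C^n)$ of real-linear maps.

\subsection{Symplectic pairs}
These were introduced by Bande--Kotschick \cite{BK}. In dimension four the
definition reads as follows.

\begin{definition}
A \textbf{symplectic pair} on a 4-manifold $M$ consists of closed 2-forms
$\w_F,\w_B$ of constant rank two, each nondegenerate on the kernel of the
other. It is \textbf{compatible} with a surface bundle $\pi\colon M\to T^2$ if
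$\ker\w_B=\ker d\pi$.
\end{definition}

\subsection{Pseudoholomorphic curves and hyperbolicity}
Let $(M,\w)$ be closed and let $J$ be tame. We give $M$ and its covers the
Riemannian metric $|X|_J^2=\w(X,JX)$, for which $J$ is an isometry. A map $u$
from a plane domain is $J$-holomorphic if $u_y=J(u)u_x$. Solutions of class
$W^{1,p}_{\mathrm{loc}}$ with $p>2$ are smooth \cite[Theorem B.4.1]{MS}. They
are weakly conformal, so the operator norm $|du|_J$ satisfies
$u^*\w=|du|_J^2\,dx\wedge dy$.

\begin{lemma}[Monotonicity; \cite{Gro}, {\cite[Proposition 4.3.1]{Sik}}]
\label{lem:mono}
There are $\eps,a>0$ with the following property. If $u$ is a proper nonconstant
$J$-holomorphic map from a connected Riemann surface to an open ball of radius
$\eps$ in $M$, and $u$ passes through the center, then $\int u^*\w\geq a$.
\end{lemma}

One may take $\eps$ smaller than the injectivity radius of $M$. The same
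constants then work in every cover of $M$.

\begin{lemma}[Brody \cite{Bro}; see \cite{KO} for non-integrable $J$]
\label{lem:brody}
If $|df(0)|_J$ is unbounded as $f$ ranges over the $J$-holomorphic maps
$\D\to M$, then $(M,J)$ contains an entire curve.
\end{lemma}

\subsection{The Cauchy transform}
For $2<p<\infty$ and $h\in L^p(\D,\C^n)$, set
\[
Th(\zeta)=\frac1\pi\int_\D\frac{h(\tau)}{\zeta-\tau},
\qquad Sh=(\partial Th)|_\D .
\]
We use these standard facts; see \cite[Chapter V]{Ahl} or \cite[Chapter 4]{AIM}.
\begin{enumerate}[(a)]
\item $Th$ is continuous on $\C$, holomorphic outside $\overline\D$, and zero at
infinity.
\item $T\colon L^p(\D)\to W^{1,p}(\D)$ is bounded and $\dbar Th=h$. In
particular, $T$ is compact as an operator into $C(\overline\D)$.
\item $\|Sh\|_{L^2}\leq\|h\|_{L^2}$, and $\|Sh\|_{L^p}\leq C_p\|h\|_{L^p}$ with
$C_p\to1$ as $p\to2$.
\end{enumerate}
Passing from scalar to $\C^n$-valued functions multiplies $C_p$ by at most
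$n^{1/2-1/p}$, so it does not affect (c). By (a), the Laurent series of $Th$
outside $\overline\D$ contains only negative powers. Green's formula therefore
gives
\begin{equation}\label{eq:mean}
\int_\D Sh=\frac12\int_0^{2\pi}Th(e^{i\theta})\,e^{-i\theta}\,d\theta=0 .
\end{equation}

\section{Darboux coordinates and pseudoholomorphic disks}\label{sec:disks}

We first check that the bundles of Theorem~\ref{thm:main} fall under
Theorem~\ref{thm:criterion}. We then write the Cauchy--Riemann equation on
$\C^n$ as a Beltrami equation and solve it.

\subsection{Coordinates on the universal cover}

\begin{lemma}\label{lem:cover}
In the setting of Theorem~\ref{thm:main}, the manifold $(M,\w_F+\w_B)$
satisfies the hypotheses of Theorem~\ref{thm:criterion} with $n=2$.
\end{lemma}

\begin{proof}
By Cartan's formula, a closed form descends to the base of a bundle with
connected fibers if its kernel contains the vertical vectors. Thus
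$\w_B=\pi^*\sigma_B$ for an area form $\sigma_B$ on $T^2$. The distribution
$\ker\w_F$ is integrable and transverse to the compact fibers, so it is a flat
connection. Parallel transport trivializes the pullback bundle over $\R^2$. This
gives a covering $\R^2\times\Sigma_g\to M$, lying over $\R^2\to T^2$, on which
$\ker\w_F$ is tangent to the first factor. Hence $\w_F$ descends from this cover
to an area form $\sigma_F$ on $\Sigma_g$. The universal cover of $M$ is
therefore the symplectic product of the universal covers of $(T^2,\sigma_B)$ and
$(\Sigma_g,\sigma_F)$.

By Moser's theorem \cite{Mos}, two positive area forms of equal total area on a
closed connected oriented surface differ by a diffeomorphism. So $\sigma_B$ and
$\sigma_F$ are the area forms of metrics of constant curvature. In genus one,
the universal cover is then isometric to $\C$, with area form $\w_0$. In higher
genus it is $\D$ with the form $c^2(1-|\zeta|^2)^{-2}dx\wedge dy$ for some
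$c>0$, and $\zeta\mapsto c\zeta/\sqrt{1-|\zeta|^2}$ is a symplectomorphism onto
$(\C,\w_0)$.

We obtain a symplectic covering $P\colon\C^2\to M$ in which $z_1$ is a lift of
$\pi$. Measured in the flat metric on $T^2$, we have $|d\pi(dP(X))|=|dz_1(X)|$.
Since $M$ is compact, $d\pi$ is bounded, and hence so is $dz_1$.
\end{proof}

\subsection{The Beltrami equation}
From now on, let $P\colon\C^n\to M$ be as in Theorem~\ref{thm:criterion}. Fix a
tame $J$ on $M$, and denote its lift to $\C^n$ by $J$ as well. All metrics on $M$
are comparable, so there is $K\geq1$ such that
\begin{equation}\label{eq:K}
|X_1|\leq K|X|_J
\end{equation}
for every tangent vector $X=(X_1,\dots,X_n)$ at every point of $\C^n$.

\begin{lemma}\label{lem:Q}
There is a smooth map $Q\colon\C^n\to\End_\R(\C^n)$ such that:
\begin{enumerate}[(i)]
\item $u_y=J(u)u_x$ if and only if $\dbar u=Q(u)\,\partial u$;
\item $\|Q(z)\|<1$ for every $z$;
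\item $|\xi_1|^2\leq K^2\big(|\xi|^2-|Q(z)\xi|^2\big)$ for all $z,\xi\in\C^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X,Y\in\C^n$, put $\xi=\frac12(X-iY)$ and $\eta=\frac12(X+iY)$. This is an
invertible change of variables, and
\begin{equation}\label{eq:area}
\w_0(X,Y)=|\xi|^2-|\eta|^2 .
\end{equation}
If $Y=JX$ and $X\neq0$, this quantity equals $|X|_J^2>0$, so $\xi\neq0$. Thus
$1-iJ$ is invertible, and we set $Q=(1+iJ)(1-iJ)^{-1}$. The change of variables
carries the graph of $J$ onto the graph of $Q$, which is (i). On this graph
$|\xi|^2-|Q\xi|^2=|X|_J^2$, which gives (ii). Finally, \eqref{eq:K} yields
$|\xi_1|\leq\frac12(|X_1|+|(JX)_1|)\leq K|X|_J$, which is (iii).
\end{proof}

\subsection{Existence of disks}
The norm of $Q$ may approach $1$ at infinity, so we will apply the next
proposition to a cutoff of $Q$. What matters is that the area bound does not
depend on the coefficient.

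\begin{proposition}\label{prop:disk}
Let $A\colon\C^n\to\End_\R(\C^n)$ be continuous with $q=\sup\|A\|<1$, and let
$v\in\C^n$. Then there are $p>2$ and $u\in W^{1,p}(\D,\C^n)$ such that
\[
\dbar u=A(u)\,\partial u,\qquad u(0)=0,\qquad
\int_\D\partial u=\pi v,\qquad \int_\D u^*\w_0\leq\pi|v|^2 .
\]
\end{proposition}

\begin{proof}
Choose $p>2$ with $qC_p<1$. For each $\varphi\in C(\overline\D,\C^n)$, the map
$h\mapsto A(\varphi)(v+Sh)$ is a contraction of $L^p(\D,\C^n)$. Let $h_\varphi$
be its fixed point. Then
\begin{align*}
(1-qC_p)\,\|h_\varphi\|_{L^p}&\leq\|v\|_{L^p},\\
(1-qC_p)\,\|h_\varphi-h_\psi\|_{L^p}
&\leq\sup_{\overline\D}\|A(\varphi)-A(\psi)\|\cdot\|v+Sh_\psi\|_{L^p},
\end{align*}
so $\varphi\mapsto h_\varphi$ is continuous and has bounded image. By (b),
\[
\varphi\longmapsto \zeta v+Th_\varphi-Th_\varphi(0)
\]
is a continuous self-map of the Banach space $C(\overline\D,\C^n)$ with
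relatively compact image. Schauder's theorem \cite[Corollary 11.2]{GT} says that
such a map has a fixed point $u$.

Put $h=h_u$. Then $u\in W^{1,p}$, $u(0)=0$, $\partial u=v+Sh$ and
$\dbar u=h=A(u)\,\partial u$. By \eqref{eq:mean}, $\int_\D\partial u=\pi v$, and
$Sh$ is orthogonal in $L^2$ to the constant $v$. So \eqref{eq:area} and (c) give
\[
\int_\D u^*\w_0=\|v+Sh\|_{L^2}^2-\|h\|_{L^2}^2
=\pi|v|^2+\|Sh\|_{L^2}^2-\|h\|_{L^2}^2\leq\pi|v|^2 .\qedhere
\]
\end{proof}

\section{Entire curves from Brody's lemma}\label{sec:entire}

Let $\rho(z)$ be the distance from $0$ to $z\in\C^n$ in the metric $|\cdot|_J$.
This metric is lifted from a closed manifold, so it is complete and the sets
$\{\rho\leq N\}$ are compact. The following lemma shows that the inner part of a
disk of bounded area does not reach a sufficiently distant cutoff.

\begin{lemma}\label{lem:confine}
For all $E>0$ and $0<r<1$ there is $N>0$ with the following property. Let
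$u\colon\D\to\C^n$ be continuous with $u(0)=0$. If $u$ is $J$-holomorphic on
$U=\{\rho\circ u<N\}$ and $\int_Uu^*\w_0\leq E$, then $\D_r\subset U$.
\end{lemma}

\begin{proof}
Take $\eps,a$ from Lemma~\ref{lem:mono}. Put $N=6k\eps$, where the integer $k$ is
so large that
\[
E/k<a\quad\text{and}\quad\sqrt{\pi E/k}<2\eps(1-r).
\]
Let $f=\rho\circ u$. By the pigeonhole principle, there is $t\in[0,N-6\eps]$ such
that the set $W=\{t<f<t+6\eps\}\subset U$ satisfies $\int_Wu^*\w_0\leq E/k$.

Suppose that $\D_r\not\subset U$. Then $f$ takes every value in $[0,N]$ on
$\D_r$. Pick $\zeta_1,\zeta_2\in\D_r$ with $f(\zeta_1)=t+\eps$ and
$f(\zeta_2)=t+5\eps$. Let $B_j$ be the open $\eps$-ball about $u(\zeta_j)$ in the
metric $|\cdot|_J$, and let $V_j\subset W$ be the component of $u^{-1}(B_j)$
containing $\zeta_j$.

For each $s\in(r,1)$, the loop $u(\partial\D_s)$ meets both balls. Indeed, if it
missed $B_j$, then $V_j\subset\D_s$, so $u\colon V_j\to B_j$ would be proper, and
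in particular nonconstant. Lemma~\ref{lem:mono} would give $a\leq E/k$, contrary
to the choice of $k$.

Hence $\partial\D_s$ contains an arc in $W$ along which $f$ runs from $t+2\eps$ to
$t+4\eps$. The image of this arc has length at least $2\eps$. Integrating over $s$
and applying Cauchy--Schwarz, we get
\[
2\eps(1-r)\leq\int_W|du|_J\leq\Big(\pi\int_Wu^*\w_0\Big)^{1/2}\leq\sqrt{\pi E/k},
\]
which again contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Define $r\in(0,1)$ by $K^2(1-r^2)=\frac14$, and put $\delta=(1-r)/2$. These
numbers depend only on $K$. Let $R>0$ be arbitrary. We proceed in three steps.

\smallskip
\textbf{(1) The disk.} Let $N$ be given by Lemma~\ref{lem:confine} for the area
$E=\pi R^2$ and the radius $r+\delta$. Choose a compactly supported continuous
function $\chi\colon\C^n\to[0,1]$ equal to $1$ on $\{\rho\leq N\}$. By
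Lemma~\ref{lem:Q}(ii), $\sup\|\chi Q\|<1$. Let $u$ be the map given by
Proposition~\ref{prop:disk} for $A=\chi Q$ and $v=(R,0,\dots,0)$.

Since $|\dbar u|\leq|Q(u)\,\partial u|$, Lemma~\ref{lem:Q}(iii) and
\eqref{eq:area} show that
\begin{equation}\label{eq:key}
|\partial u_1|^2\leq K^2\big(|\partial u|^2-|\dbar u|^2\big)=K^2\,\w_0(u_x,u_y)
\end{equation}
almost everywhere on $\D$, including where $\chi(u)<1$. In particular
$u^*\w_0\geq0$, so its integral over $U=\{\rho\circ u<N\}$ is at most $\pi R^2$.
On $U$ we have $\chi(u)=1$, so there $u$ is $J$-holomorphic by
Lemma~\ref{lem:Q}(i), and hence smooth. Lemma~\ref{lem:confine} now gives
$\D_{r+\delta}\subset U$.

\smallskip
\textbf{(2) A large derivative.} By Proposition~\ref{prop:disk} and
\eqref{eq:key},
\[
\int_\D\partial u_1=\pi R\quad\text{and}\quad
\int_\D|\partial u_1|^2\leq\pi K^2R^2 .
\]
Cauchy--Schwarz and the choice of $r$ give
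\[
\int_{\D\setminus\D_r}|\partial u_1|
\leq\sqrt{\pi(1-r^2)}\cdot\sqrt{\pi}\,KR=\frac{\pi R}{2}.
\]
Therefore $\int_{\D_r}|\partial u_1|\geq\pi R/2$, and some $\zeta_R\in\D_r$
satisfies $|\partial u_1(\zeta_R)|\geq R/2$. Since $u$ is smooth on $U$,
inequality \eqref{eq:key} holds at $\zeta_R$. It gives
$|du(\zeta_R)|_J\geq R/(2K)$.

\smallskip
\textbf{(3) Rescaling.} By step (1), the map
\[
f_R\colon\D\to M,\qquad f_R(\zeta)=P\big(u(\zeta_R+\delta\zeta)\big)
\]
is $J$-holomorphic. By step (2), $|df_R(0)|_J\geq\delta R/(2K)$, which tends to
infinity with $R$. Lemma~\ref{lem:brody} provides an entire curve in $(M,J)$. As
$J$ was an arbitrary tame structure, $(M,\w)$ is non-hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:cover} with Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}
For the torus of Theorem~\ref{thm:bangert}, $Q$ is periodic, so $\sup\|Q\|<1$.
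Proposition~\ref{prop:disk} then applies to $Q$ itself, and steps (2) and (3)
prove Bangert's theorem without the cutoff or the monotonicity lemma.
\end{remark}

\end{document}
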